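\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\calX}{\mathcal{X}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmV}{\mathrm{V}}
\newcommand{\GJS}{\mathrm{GJS}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tilP}{\tilde{P}}
\newcommand{\hatT}{\hat{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A Short Proof of the Second-Order Asymptotics\\ of Statistical Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A test sequence is to be matched with one of two training sequences. Zhou, Tan and Motani determined, up to $O(\frac{\log n}{n})$, the best type-I error exponent that can be guaranteed for all pairs of distributions when the type-II error probability at one pair is at most $\varepsilon$. We give a short proof of their theorem based on a single log-likelihood ratio. Achievability follows from Markov's inequality, the converse from one change of measure, and the expansion from the Berry--Esseen theorem. The proof needs no types, no typical sets and no Taylor expansion of the Jensen--Shannon divergence. It covers every pair of distributions and gives a sharper remainder. A pointwise comparison then recovers the second-order optimality of Gutman's test and the corresponding result for multiple hypotheses with rejection.
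\end{abstract}

\section{Introduction}

When a sample of length $n$ comes from one of two given distributions, the trade-off between the two kinds of error is well understood. If one error probability is held below $\varepsilon$, the Chernoff--Stein lemma~\cite{chernoff} identifies the exponent of the other, and Strassen's expansion~\cite{strassen} supplies the correction of order $1/\sqrt n$. The usual derivation of these two terms has three steps, all applied to the log-likelihood ratio: Markov's inequality, a change of measure and a normal approximation~\cite{ppv,tan}.

In classification, the two distributions are accessible only through training sequences. Zhou, Tan and Motani~\cite{ztm} established the counterpart of Strassen's expansion in this setting. Their proof is built around the statistic of Gutman~\cite{gutman}, a nonlinear function of two empirical distributions, and is considerably longer. We show that the same three steps suffice for classification.

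\subsection{Main Contributions}

Our main contribution is a new proof of \cite[Theorem~2]{ztm}. Besides the Berry--Esseen theorem, the original proof has four components:
\begin{enumerate}
\item a bound on the type-I error probability by the method of types;
\item a Taylor expansion of Gutman's statistic on a typical set, together with a bound on the atypical event;
\item a reduction from arbitrary tests to tests that depend only on types \cite[Lemma~7]{ztm};
\item a proof that Gutman's test is nearly optimal among the latter \cite[Lemma~8]{ztm}.
\end{enumerate}
We use none of the four. We work with the log-likelihood ratio between the true law and one particular law under the first hypothesis, namely that in which the first training sequence and the test sequence are both drawn from a mixture of the two distributions. This statistic is exactly a sum of independent terms, so the second component has no counterpart. The first is replaced by the inequality~\eqref{eq:key}, and the last two by the inequality~\eqref{eq:com}.

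We then deduce the other conclusion drawn in~\cite{ztm} from that theorem, the second-order optimality of Gutman's test. The same bounds also give a short proof of the expansion for multiple hypotheses with rejection \cite[Theorem~5]{ztm}.

\subsection{Related Works}

The first-order theory is due to Gutman~\cite{gutman}, and the second-order expansions proved here are those of~\cite{ztm}. The two-lemma converse of~\cite{ztm} has since been reused, for example in outlier hypothesis testing~\cite{zwh}.

Our statistic comes from the literature on e-variables. Turner, Ly and Gr\"unwald \cite[Theorem~1]{tlg} proved that the likelihood ratio against the mixture has expectation at most one whenever the two samples share a distribution. Inequality~\eqref{eq:key} is their result, adjusted for the rounding of the training length and proved again here. Ramdas~\cite{ramdas} combines this e-variable with a change of measure to the mixture to identify the optimal first-order growth rate of evidence in two-sample testing. Degenne and Serr\'e \cite[Theorem~3.8]{ds} use Markov's inequality in the same way to prove a Stein lemma for composite null hypotheses. The change-of-measure bound~\eqref{eq:com} is standard~\cite{ppv,tan}. What we add is the observation that these tools determine the exponent of~\cite{ztm} to the full stated precision, and that their conclusion transfers to Gutman's test without any approximation of his statistic. We are not aware of an earlier proof along these lines.

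Tomamichel and Hayashi~\cite{th} obtained second-order asymptotics for a class of composite testing problems under axioms that include interiority and Hessian conditions; their remainder in the exponent is $o(1/\sqrt n)$. Harsha, Ravi and Koch~\cite{hrk} study two-sample testing in the opposite regime, where the type-I error probability is fixed. They also discuss the known fact that Gutman's test is a generalized likelihood ratio test, which is the idea behind Lemma~\ref{lem:gut} below.

\subsection{Organization of the Rest of the Paper}

Section~\ref{sec:form} describes the model. Sections~\ref{sec:binary} and~\ref{sec:multi} state the results for two and for several hypotheses. Section~\ref{sec:proofs} contains the proofs; the main theorem is proved in full in Section~\ref{sec:mainproof}.

\section{Problem Formulation and Existing Results}
\label{sec:form}

\subsection{Notation}

We write $\calP(\calX)$ for the set of distributions on a finite alphabet $\calX$, $D(\cdot\|\cdot)$ for relative entropy, $\hatT_{x^n}$ for the type (empirical distribution) of $x^n$, and $\Phi$ for the standard Gaussian distribution function. We put $[m]:=\{1,\ldots,m\}$. Logarithms are natural, with $\log 0=-\infty$ and $e^{-\infty}=0$. Constants, including those implied by $O(\cdot)$, may depend on the fixed parameters of the problem, but not on $n$ or on distributions marked with a tilde.

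\subsection{Problem Formulation}

Fix $\alpha>0$ and let $N=\lceil\alpha n\rceil$. A test $\phi_n$ observes training sequences $X_1^N,X_2^N$ and a test sequence $Y^n$, and outputs $\rmH_1$ or $\rmH_2$. Given $(P_1,P_2)\in\calP(\calX)^2$, the law of $(X_1^N,X_2^N,Y^n)$ under hypothesis $\rmH_j$ is
\begin{equation}
\bbP_j:=P_1^N\times P_2^N\times P_j^n,\qquad j\in[2].
\end{equation}
The corresponding law for another pair $(\tilP_1,\tilP_2)$ is written $\tilde\bbP_j$. The type-I and type-II error probabilities are
\begin{equation}
\beta_1(\phi_n|P_1,P_2):=\bbP_1\{\phi_n=\rmH_2\},\qquad
\beta_2(\phi_n|P_1,P_2):=\bbP_2\{\phi_n=\rmH_1\}.
\end{equation}

\subsection{Existing Results and Definitions}

The generalized Jensen--Shannon divergence of a pair $(P_1,P_2)$ is
\begin{equation}
\GJS(P_1,P_2,\alpha):=\alpha D(P_1\|R)+D(P_2\|R),\qquad\text{where }\ R:=\frac{\alpha P_1+P_2}{1+\alpha}.
\label{eq:gjs}
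\end{equation}
Gutman's test $\phi_n^{\rm Gut}$ with threshold $\tau\in\bbR$ outputs $\rmH_2$ if and only if
\begin{equation}
G:=n\,\GJS(\hatT_{X_1^N},\hatT_{Y^n},\alpha)>\tau .
\end{equation}

Apart from the inequalities of Markov and Chebyshev, the only result we use without proof is the Berry--Esseen theorem \cite[Ch.~XVI.5]{feller}, which~\cite{ztm} also uses. It states that if $Z_1,\ldots,Z_m$ are independent with finite third absolute moments, and their sum has mean $\mu$ and variance $\sigma^2>0$, then
\begin{equation}
\sup_{z\in\bbR}\bigg|\Pr\bigg\{\sum_{k\in[m]}Z_k\le\mu+\sigma z\bigg\}-\Phi(z)\bigg|
\le\frac{6}{\sigma^3}\sum_{k\in[m]}\bbE|Z_k-\bbE Z_k|^3 .
\label{eq:be}
\end{equation}

\section{Binary Classification}
\label{sec:binary}

\subsection{Definitions and Motivation}

Following~\cite{ztm}, let $\lambda^*(n,\alpha,\varepsilon|P_1,P_2)$ be the supremum of all $\lambda\ge0$ for which some test satisfies
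\begin{equation}
\beta_1(\phi_n|\tilP_1,\tilP_2)\le e^{-n\lambda}\ \text{ for all }(\tilP_1,\tilP_2)\in\calP(\calX)^2,
\qquad\text{and}\qquad \beta_2(\phi_n|P_1,P_2)\le\varepsilon .
\label{eq:feasible}
\end{equation}
The value $\lambda=0$ is attained by the test that always outputs $\rmH_2$.

With $R$ as in~\eqref{eq:gjs}, put $r_i(x):=P_i(x)/R(x)$ if $R(x)>0$ and $r_i(x):=0$ otherwise, for $i\in[2]$. At every point of $\calX$,
\begin{equation}
P_i=r_iR\qquad\text{and}\qquad \alpha r_1+r_2\le 1+\alpha .
\label{eq:r}
\end{equation}
The information densities are $\imath_i:=\log r_i$, and the dispersion is
\begin{equation}
\rmV(P_1,P_2,\alpha):=\alpha\Var_{P_1}[\imath_1(X)]+\Var_{P_2}[\imath_2(X)].
\end{equation}

The two relations in~\eqref{eq:r} account for the two halves of the proof. A test satisfying~\eqref{eq:feasible} must in particular perform well when $\tilP_1=R$, and the first relation turns this into a converse. The second shows that the likelihood ratio test designed against $R$ alone has a small type-I error probability for every $\tilP_1$.

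\subsection{Main Result}

Define
\begin{equation}
t_n=t_n(\varepsilon|P_1,P_2):=n\,\GJS(P_1,P_2,\alpha)+\sqrt{n\rmV(P_1,P_2,\alpha)}\,\Phi^{-1}(\varepsilon).
\label{eq:tn}
\end{equation}

\begin{theorem}
\label{thm:main}
Let $\varepsilon\in(0,1)$, $\alpha>0$ and $(P_1,P_2)\in\calP(\calX)^2$ be arbitrary. There is a constant $C$ such that, for all sufficiently large $n$,
\begin{equation}
t_n-C\le n\lambda^*(n,\alpha,\varepsilon|P_1,P_2)\le t_n+\tfrac12\log n+C .
\label{eq:main}
\end{equation}
In particular,
\begin{equation}
\lambda^*(n,\alpha,\varepsilon|P_1,P_2)=\GJS(P_1,P_2,\alpha)+\sqrt{\frac{\rmV(P_1,P_2,\alpha)}{n}}\,\Phi^{-1}(\varepsilon)+O\Big(\frac{\log n}{n}\Big).
\label{eq:ztm}
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:mainproof}. We make three comments.

First, \eqref{eq:ztm} is the statement of \cite[Theorem~2]{ztm}. We assume nothing about the supports of $P_1$ and $P_2$, we allow the dispersion to vanish, and we do not require $\alpha n$ to be an integer. The coefficients of $\log n$ in~\eqref{eq:main} are $0$ and $\frac12$, whereas the method of types produces coefficients that grow with $|\calX|$.

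Second, the sequence $X_2^N$ plays no role in the proof. Deleting it gives the same expansion for two-sample homogeneity testing \cite[Corollary~3]{ztm}.

Finally, the definition of $\lambda^*$ allows the test to depend on $(P_1,P_2)$. In~\cite{ztm} only the threshold depends on this pair, while in our proof of Theorem~\ref{thm:main} the statistic does too. The next result, proved in Section~\ref{sec:gutproof}, removes this difference: Gutman's test also attains~\eqref{eq:ztm}.

\begin{proposition}
\label{prop:gut}
In the setting of Theorem~\ref{thm:main}, there is a constant $C$ such that, for all sufficiently large $n$, Gutman's test with threshold $\tau=t_n-C$ satisfies
\begin{equation}
\sup_{(\tilP_1,\tilP_2)\in\calP(\calX)^2}\beta_1(\phi_n^{\rm Gut}|\tilP_1,\tilP_2)\le e^{-t_n+O(\log n)}
\qquad\text{and}\qquad
\beta_2(\phi_n^{\rm Gut}|P_1,P_2)\le\varepsilon .
\end{equation}
\end{proposition}

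\section{Classification of Multiple Hypotheses with the Rejection Option}
\label{sec:multi}

\subsection{Problem Formulation}

Now let there be $M\ge2$ training sequences. For $\bP=(P_1,\ldots,P_M)$ and $j\in[M]$, the law of $(X_1^N,\ldots,X_M^N,Y^n)$ under $\rmH_j$ is $\bbP_j:=P_1^N\times\cdots\times P_M^N\times P_j^n$. A test $\psi_n$ outputs one of $\rmH_1,\ldots,\rmH_M$ or the rejection symbol $\rmH_{\rm r}$. Its error and rejection probabilities are
\begin{equation}
\beta_j(\psi_n|\bP):=\bbP_j\big\{\psi_n\notin\{\rmH_j,\rmH_{\rm r}\}\big\},\qquad
\zeta_j(\psi_n|\bP):=\bbP_j\{\psi_n=\rmH_{\rm r}\}.
\end{equation}
For $\bm\varepsilon\in(0,1)^M$, let $\lambda^*(n,\alpha,\bm\varepsilon|\bP)$ be the supremum of all $\lambda\ge0$ for which some test satisfies, for every $j\in[M]$,
\begin{equation}
\beta_j(\psi_n|\tilde\bP)\le e^{-n\lambda}\ \text{ for all }\tilde\bP\in\calP(\calX)^M,
\qquad\text{and}\qquad\zeta_j(\psi_n|\bP)\le\varepsilon_j .
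\label{eq:feasibleM}
\end{equation}

\subsection{Main Result}

\begin{theorem}
\label{thm:multi}
Let $\alpha>0$ and $\bm\varepsilon\in(0,1)^M$. Suppose that $P_1,\ldots,P_M$ are distinct and that, for each $j$, a unique index $i^*(j)$ minimizes $\GJS(P_i,P_j,\alpha)$ over $i\ne j$. Put $t_{n,j}:=t_n(\varepsilon_j|P_{i^*(j)},P_j)$. Then
\begin{equation}
n\lambda^*(n,\alpha,\bm\varepsilon|\bP)=\min_{j\in[M]}t_{n,j}+O(\log n).
\label{eq:multi}
\end{equation}
\end{theorem}

For large $n$, the minimum in~\eqref{eq:multi} is found by minimizing the coefficient of $n$ in $t_{n,j}$ and breaking ties by the coefficient of $\sqrt n$. Theorem~\ref{thm:multi} is therefore equivalent to \cite[Theorem~5]{ztm}. We prove it in Section~\ref{sec:multiproof}.

\section{Proof of the Main Results}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:mainproof}

\subsubsection{Preliminaries}
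Let
\begin{equation}
S=S_{P_1,P_2}:=\sum_{k\in[N]}\imath_1(X_{1,k})+\sum_{k\in[n]}\imath_2(Y_k),
\qquad F_n(t):=\bbP_2\{S\le t\}.
\end{equation}
We first record the normal approximation of $S$.

\begin{lemma}
\label{lem:clt}
There is a constant $c\ge0$ such that, for all sufficiently large $n$,
\begin{equation}
F_n(t_n-c)\le\varepsilon-\frac1{\sqrt n}\qquad\text{and}\qquad F_n(t_n+c)\ge\varepsilon+\frac1{\sqrt n}.
\end{equation}
\end{lemma}

\begin{proof}
Under $\bbP_2$, the $N+n$ terms of $S$ are independent and almost surely bounded by a constant. As $0\le N-\alpha n<1$, the mean of $S$ is $\mu_n=n\GJS(P_1,P_2,\alpha)+O(1)$ and its variance is $\sigma_n^2=n\rmV(P_1,P_2,\alpha)+O(1)$. If the dispersion is zero, then each term is almost surely constant, so $S=\mu_n=t_n+O(1)$ almost surely and the claim follows. Otherwise~\eqref{eq:be} gives a constant $L$ with $|F_n(\mu_n+\sigma_nz)-\Phi(z)|\le L/\sqrt n$ for all $z$. The two required inequalities then hold at the points $\mu_n+\sigma_n\Phi^{-1}(\varepsilon\mp(L+1)/\sqrt n)$. Both points equal $t_n+O(1)$, since $\Phi^{-1}$ is Lipschitz near $\varepsilon$, and $F_n$ is non-decreasing.
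\end{proof}

\subsubsection{Achievability Proof}
Take any $(\tilP_1,\tilP_2)$, and let $a:=\bbE_{\tilP_1}[r_1(X)]$ and $b:=\bbE_{\tilP_1}[r_2(X)]$. By~\eqref{eq:r} we have $\alpha(a-1)+(b-1)\le0$, and hence also $a-1\le1/\alpha$. Independence and the inequality $u\le e^{u-1}$ give
\begin{equation}
\bbE_{\tilde\bbP_1}\big[e^S\big]=a^Nb^n\le e^{N(a-1)+n(b-1)}\le e^{(N-\alpha n)(a-1)}\le e^{1/\alpha}.
\label{eq:key}
\end{equation}
By Markov's inequality,
\begin{equation}
\tilde\bbP_1\{S>t\}\le e^{1/\alpha-t}\qquad\text{for all }t\in\bbR .
\label{eq:markov}
\end{equation}
Let the test output $\rmH_2$ if and only if $S>t_n-c$. Its type-II error probability is $F_n(t_n-c)\le\varepsilon$, and~\eqref{eq:markov} bounds its type-I error probability for all pairs. Therefore $n\lambda^*\ge t_n-c-1/\alpha$. (If the right side is negative, this holds because $\lambda^*\ge0$.)

\subsubsection{Converse Proof}
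Let $\phi_n$ satisfy~\eqref{eq:feasible} and put $\calD:=\{\phi_n=\rmH_2\}$. The measure $\bbQ:=R^N\times P_2^N\times R^n$ is the law under $\rmH_1$ for the pair $(R,P_2)$, so $\bbQ(\calD)\le e^{-n\lambda}$. By~\eqref{eq:r}, $\bbP_2$ has density $e^S$ with respect to $\bbQ$. Hence, for every $t\in\bbR$,
\begin{equation}
F_n(t)\le\bbP_2(\calD^{\rm c})+\bbP_2\big(\calD\cap\{S\le t\}\big)
\le\bbP_2(\calD^{\rm c})+e^t\,\bbQ(\calD)\le\varepsilon+e^{t-n\lambda}.
\label{eq:com}
\end{equation}
At $t=t_n+c$ the left side is at least $\varepsilon+1/\sqrt n$, so $n\lambda\le t_n+c+\frac12\log n$. This proves~\eqref{eq:main} with $C=c+1/\alpha$. \qed

\subsection{Proof of Proposition~\ref{prop:gut}}
\label{sec:gutproof}

Let $K_n:=(N+1)^{|\calX|}(n+1)^{|\calX|}$. Since a type is determined by its $|\calX|$ symbol counts, the pair $(\hatT_{X_1^N},\hatT_{Y^n})$ takes at most $K_n$ values. The next lemma rests on the fact that $G$ is, to within $1/\alpha$, the maximum of $S_{P_1,P_2}$ over all pairs of distributions.

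\begin{lemma}
\label{lem:gut}
For all $n$, all $\tau\in\bbR$ and all pairs $(\tilP_1,\tilP_2)$ and $(P_1,P_2)$,
\begin{equation}
\tilde\bbP_1\{G>\tau\}\le K_n\,e^{1/\alpha-\tau}
\qquad\text{and}\qquad
\bbP_2\{G\le\tau\}\le F_n(\tau+1/\alpha).
\end{equation}
\end{lemma}

\begin{proof}
Consider an outcome in which $X_1^N$ and $Y^n$ have types $Q_1$ and $Q_2$, and put $W:=(\alpha Q_1+Q_2)/(1+\alpha)$. At this outcome,
\begin{equation}
S_{Q_1,Q_2}=ND(Q_1\|W)+nD(Q_2\|W)\ge G .
\end{equation}
Thus $\{G>\tau\}$ is covered by at most $K_n$ events of the form $\{S_{Q_1,Q_2}>\tau\}$ with $(Q_1,Q_2)$ fixed. Since~\eqref{eq:markov} holds for any fixed pair in place of $(P_1,P_2)$, the union bound gives the first claim.

For the second claim it suffices to show that $S\le G+1/\alpha$ at every outcome with $S>-\infty$. By $\log u\le u-1$ and~\eqref{eq:r},
\begin{align}
\alpha\bbE_{Q_1}[\imath_1]+\bbE_{Q_2}[\imath_2]-\frac Gn
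&=\alpha\bbE_{Q_1}\Big[\log\frac{r_1W}{Q_1}\Big]+\bbE_{Q_2}\Big[\log\frac{r_2W}{Q_2}\Big]\nonumber\\
&\le\bbE_W[\alpha r_1+r_2]-(1+\alpha)\le0 .
\end{align}
Since $\imath_1\le r_1-1\le1/\alpha$, it follows that
\[
S=N\bbE_{Q_1}[\imath_1]+n\bbE_{Q_2}[\imath_2]\le G+(N-\alpha n)\bbE_{Q_1}[\imath_1]\le G+1/\alpha .\qedhere
\]
\end{proof}

Proposition~\ref{prop:gut} follows on taking $\tau=t_n-c-1/\alpha$, because $F_n(t_n-c)\le\varepsilon$ by Lemma~\ref{lem:clt} and $\log K_n=O(\log n)$. \qed

\subsection{Proof of Theorem~\ref{thm:multi}}
\label{sec:multiproof}

For $i\ne j$, let $S_{ij}$ be the statistic $S_{P_i,P_j}$ evaluated at $(X_i^N,Y^n)$, and let $F_{n,ij}(t):=\bbP_j\{S_{ij}\le t\}$. Put $G_i:=n\GJS(\hatT_{X_i^N},\hatT_{Y^n},\alpha)$. Lemmas~\ref{lem:clt} and~\ref{lem:gut} involve only one training sequence and the test sequence, so they apply to these quantities. Choose $c$ large enough that Lemma~\ref{lem:clt} holds for the pair $(P_{i^*(j)},P_j)$ and the level $\varepsilon_j$, for every $j\in[M]$.

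\subsubsection{Achievability Proof}
As in~\cite{ztm}, we use the test of Unnikrishnan~\cite{unn}. Put $\tau:=\min_jt_{n,j}-c-1/\alpha$. Reject if $G_i\le\tau$ for at least two indices $i$. Otherwise output $\rmH_i$ for the first index $i$ that minimizes $G_i$.

An error under $\rmH_j$ requires $G_j>\tau$. By Lemma~\ref{lem:gut}, $\beta_j(\psi_n|\tilde\bP)\le K_ne^{1/\alpha-\tau}$ for all $\tilde\bP$. A rejection requires $G_i\le\tau$ for some $i\ne j$, so the same lemma gives
\begin{equation}
\zeta_j(\psi_n|\bP)\le\sum_{i\ne j}F_{n,ij}(t_{n,j}-c).
\end{equation}
The term $i=i^*(j)$ is at most $\varepsilon_j-1/\sqrt n$. For every other $i$, uniqueness of $i^*(j)$ implies that the mean of $S_{ij}$ under $\bbP_j$ exceeds $t_{n,j}$ by at least a positive constant times $n$, once $n$ is large. Its variance is $O(n)$, so the term is $O(1/n)$ by Chebyshev's inequality. Hence $\zeta_j(\psi_n|\bP)\le\varepsilon_j$ for large $n$, and
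\begin{equation}
n\lambda^*\ge\tau-1/\alpha-\log K_n=\min_{j\in[M]}t_{n,j}-O(\log n).
\end{equation}

\subsubsection{Converse Proof}
Let $\psi_n$ satisfy~\eqref{eq:feasibleM}. Fix $j$, and put $i:=i^*(j)$ and $\calD:=\{\psi_n=\rmH_j\}$. Let $\bbQ$ be the law under $\rmH_i$ when the $i$-th entry of $\bP$ is replaced by $(\alpha P_i+P_j)/(1+\alpha)$. Then $\bbP_j$ has density $e^{S_{ij}}$ with respect to $\bbQ$. By~\eqref{eq:feasibleM}, $\bbQ(\calD)\le e^{-n\lambda}$ and $\bbP_j(\calD^{\rm c})\le\varepsilon_j+e^{-n\lambda}$. The first two inequalities in~\eqref{eq:com} now give
\begin{equation}
F_{n,ij}(t)\le\varepsilon_j+(1+e^t)e^{-n\lambda}.
\end{equation}
Take $t=t_{n,j}+c$, which is positive for large $n$ because $P_i\ne P_j$. Lemma~\ref{lem:clt} yields $n\lambda\le t_{n,j}+c+\log2+\frac12\log n$. Minimizing over $j$ completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{chernoff}
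H.~Chernoff, ``A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations,'' \emph{Ann. Math. Statist.}, vol.~23, no.~4, pp.~493--507, 1952.

\bibitem{strassen}
V.~Strassen, ``Asymptotische Absch\"atzungen in Shannons Informationstheorie,'' in \emph{Trans. Third Prague Conf. Information Theory}, 1962, pp.~689--723.

\bibitem{ppv}
Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~5, pp.~2307--2359, 2010.

\bibitem{tan}
V.~Y.~F. Tan, ``Asymptotic estimates in information theory with non-vanishing error probabilities,'' \emph{Found. Trends Commun. Inf. Theory}, vol.~11, no.~1--2, pp.~1--184, 2014.

\bibitem{ztm}
L.~Zhou, V.~Y.~F. Tan, and M.~Motani, ``Second-order asymptotically optimal statistical classification,'' \emph{Information and Inference}, vol.~9, no.~1, pp.~81--111, 2020. Results are cited by their numbers in arXiv:1806.00739.

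\bibitem{gutman}
M.~Gutman, ``Asymptotically optimal classification for multiple tests with empirically observed statistics,'' \emph{IEEE Trans. Inf. Theory}, vol.~35, no.~2, pp.~401--408, 1989.

\bibitem{zwh}
L.~Zhou, Y.~Wei, and A.~Hero, ``Second-order asymptotically optimal outlier hypothesis testing,'' arXiv:2009.03505, 2020.

\bibitem{tlg}
R.~Turner, A.~Ly, and P.~Gr\"unwald, ``Generic e-variables for exact sequential $k$-sample tests that allow for optional stopping,'' arXiv:2106.02693, 2021.

\bibitem{ramdas}
A.~Ramdas, ``Log-optimal two-sample testing by betting,'' arXiv:2611.19062, 2026.

\bibitem{ds}
R.~Degenne and G.~Serr\'e, ``The optimal rates of sequential testing and bandit identification,'' arXiv:2612.05673, 2026.

\bibitem{th}
M.~Tomamichel and M.~Hayashi, ``Operational interpretation of R\'enyi information measures via composite hypothesis testing against product and Markov distributions,'' arXiv:1511.04874, 2015.

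\bibitem{hrk}
K.~V. Harsha, J.~Ravi, and T.~Koch, ``Second-order asymptotics of two-sample tests,'' arXiv:2601.09196, 2026.

\bibitem{feller}
W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, vol.~II, 2nd~ed. New York: Wiley, 1971.

\bibitem{unn}
J.~Unnikrishnan, ``Asymptotically optimal matching of multiple sequences to source distributions and training sequences,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~1, pp.~452--468, 2015.

\end{thebibliography}

\end{document}
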